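# Entropy of the braid-group action on monodromy data of large rank

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A Fuchsian system of rank $k$ on the Riemann sphere,
$$\frac{d\Psi}{dz}=\sum_{j=1}^s\frac{\mathsf A_j}{z-a_j}\,\Psi ,$$
has monodromy data $(M_1,\dots,M_s)$. When the poles move isomonodromically along a braid, these data are transformed by
$$\sigma_j:\ (M_j,M_{j+1})\mapsto(M_jM_{j+1}M_j^{-1},\,M_j).\tag{1.1}$$
Under the Riemann–Hilbert correspondence this action is the nonlinear monodromy of the Schlesinger equations. Chekhov, Mazzocco and Rubtsov [CMR, §4.2.1] show that it preserves their algebras of monodromy data in every rank. We ask how chaotic it is, and measure this by the topological entropy $h_k(\beta)$ of a braid $\beta$ on unitary data.

In rank two the question has been studied at length. Fried [Fr] treated word maps on $SU(2)\times SU(2)$. Iwasaki and Uehara [IU], Cantat and Loray [CL] and Cantat [Ca] computed the entropy on the complex cubic surfaces of the sixth Painlevé equation.

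Less is known in higher rank. Hadari [H1] computed the algebraic entropy, which measures the growth of polynomial degrees, and found it to be governed by the dilatation. By theorems of Hadari [H2] and Liu [Li], a pseudo-Anosov class has a homological eigenvalue outside the unit circle on some finite cover. Inducing characters from that cover gives a lower bound for $h_k$ that is linear in $k$. The dimension of the phase space gives a quadratic upper bound. We know of no earlier superlinear lower bound for any braid.

In this paper we determine the order of growth for all braids: *either $h_k(\beta)=0$ for every $k$, or $h_k(\beta)$ has order $k^2$.* For pseudo-Anosov braids on three strands, the case of four poles, we prove
$$h_k(\beta)\asymp k^2\,\mathrm{vol}(\beta)+k\log\lambda(\beta)$$
with absolute constants. Here $\lambda$ is the dilatation and $\mathrm{vol}$ is the hyperbolic volume of the mapping torus. So the dilatation governs the entropy in small rank, and the volume governs it in large rank.

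The proof studies pairs of unitary matrices that nearly commute. Their eigenvalues follow a hyperbolic toral automorphism, while their eigenspaces drift slowly. By choosing the toral orbit we steer this drift so that a nearly Lagrangian submanifold expands at a rate of order $k^2$. The use of a hyperbolic factor to drive a slower system is familiar from Arnold diffusion and from Berger and Carrasco [BC]. The expansion estimate is a variant of Herman's subharmonicity method [He].

In Sec. 2 we state the main theorem and prove the upper bounds. Sec. 3 contains the lower bound for the once-punctured torus. In Sec. 4 we transfer it to all braids. Sec. 5 gives two consequences and a conjecture.

Throughout, $\|\cdot\|$ is the operator norm, $|\cdot|$ is the Hilbert–Schmidt norm, and $\mathrm{com}(X,Y)=XYX^{-1}Y^{-1}$.

## 2. Entropy of monodromy data

### 2.1. The main statement

**Definition 2.1.** For an automorphism $\varphi$ of a finitely generated group $\Gamma$, let $h_k(\varphi)$ be the topological entropy of $\varrho\mapsto\varrho\circ\varphi$ on $\mathrm{Hom}(\Gamma,U(k))$. We call $\varphi$ *extensive* if $\liminf_k h_k(\varphi)/k^2>0$.

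For a braid $\beta\in B_s$ this is the entropy of (1.1) on $U(k)^s$. For a mapping class of a punctured surface we use its action on the fundamental group. Standard facts about mapping classes can be found in [FM].

**Theorem 2.2.** *Let $\beta\in B_s$.*

**(a)** *If $\beta$ has no pseudo-Anosov component, then $h_k(\beta)=0$ for all $k$.*

**(b)** *If $\beta$ has a pseudo-Anosov component, there are $c(\beta),C(\beta)>0$ such that, for all large $k$,*
$$c(\beta)k^2\le h_k(\beta)\le C(\beta)k^2 .$$

**(c)** *There is an absolute constant $C$ such that, for every pseudo-Anosov $\beta\in B_3$ and every $k\ge2$,*
$$C^{-1}\le\frac{h_k(\beta)}{k^2\,\mathrm{vol}(\beta)+k\log\lambda(\beta)}\le C .$$

We use two theorems on a $C^\infty$ diffeomorphism $f$ of a compact manifold.

- (Yomdin [Yo].) For every compact smooth submanifold $\mathcal W$, possibly with boundary, $\limsup\frac1N\log\mathrm{Vol}\,f^N(\mathcal W)\le h_{\rm top}(f)$.
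- (Przytycki [Pr].) $h_{\rm top}(f)\le\limsup\frac1N\log\int\|\wedge^\bullet df^N\|$, where $\wedge^\bullet$ is the full exterior power.

### 2.2. Basic relations

**Lemma 2.3.** *The number $h_k(\varphi)$ depends only on the outer class of $\varphi$. It is nondecreasing in $k$, and $h_k(\varphi^N)=Nh_k(\varphi)$. Moreover:*

*(i) if $\varphi$ induces $\varphi'$ on a quotient of $\Gamma$, then $h_k(\varphi')\le h_k(\varphi)$;*

*(ii) if $\varphi$ restricts to $\varphi'$ on a subgroup of index $d$, then $h_k(\varphi)\le h_k(\varphi')\le h_{dk}(\varphi)$.*

*Proof.* By Bowen's inequality [Bo, Thm. 17], the entropy of a compact system exceeds that of a factor by at most the supremum of the entropies of the fibres. Finite sets and conjugation orbits have zero entropy. So $h_k$ can be computed on conjugacy classes of representations, and it is preserved by finite-to-one factor maps.

Monotonicity in $k$ and (i) come from equivariant inclusions. For (ii), restriction and induction are equivariant. They are finite-to-one on conjugacy classes, because $\varrho$ is a summand of $\mathrm{Ind}\,\mathrm{Res}\,\varrho$, respectively of $\mathrm{Res}\,\mathrm{Ind}\,\varrho$. ∎

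In case (a), a power of $\beta$ is a multitwist. For a suitable representative of its outer class, the images of the generators under the $N$-th iterate have length $O(N)$. This iterate then has Lipschitz constant $O(N)$ on $U(k)^s$, which proves (a).

### 2.3. The upper bound

**Lemma 2.4.** *If $\beta=\sigma_{j_1}^{p_1}\cdots\sigma_{j_\ell}^{p_\ell}$ with all $p_t\ne0$, then $h_k(\beta)\le CQ$, where $Q=\sum_t(k^2+k\log|p_t|)$ and $C$ is absolute.*

*Proof.* Przytycki's integral is at most the volume of the graph of $\beta^N$. This graph has dimension $sk^2$ and lies in a fixed cube of the space of matrix entries. By the area formula, it suffices to bound the number of isolated points in a fibre of a coordinate projection of the graph to $\mathbb R^{sk^2}$.

The braid $\sigma_j^{2p}$ conjugates two matrices by $(M_jM_{j+1})^p$. Write $M_jM_{j+1}=gzg^{-1}$ with $g$ unitary and $z$ diagonal, and compute $z^p$ by repeated squaring. This describes the map by equations of bounded degree in $O(k^2+k\log|p|)$ new real variables.

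Each fibre is therefore the image of a real algebraic set defined by equations of bounded degree in $2sk^2+O(NQ)$ variables. By Milnor's bound [Mi], a set defined in degree $d$ in $\nu$ variables has at most $d(2d-1)^{\nu-1}$ components. So the fibre has at most $e^{O(sk^2+NQ)}$ isolated points. ∎

## 3. Monodromy data of the once-punctured torus

Let $(p_t)$ be positive integers, periodic with even period $\ell$. The recurrence
$$A_{t+1}=A_{t-1}A_t^{p_t}\tag{3.1}$$
defines an automorphism $\varphi_p:(A_0,A_1)\mapsto(A_\ell,A_{\ell+1})$ of the free group $F_2$.

**Theorem 3.1.** *There are absolute constants $c,n_0>0$ such that $h_n(\varphi_p)\ge c\,\ell\,n^2$ for all $n\ge n_0$.*

Put $r=128$. By monotonicity we may take $n=rk$. We view $n\times n$ matrices as $r\times r$ arrays of $k\times k$ blocks, and write $X=X^d+X^o$ for the block-diagonal and off-diagonal parts. Let $K=U(k)^r$, with Lie algebra $\mathfrak k$. For an $r\times r$ matrix $\kappa$, the matrix $\kappa\circ X$ is obtained by multiplying the $(i,j)$ block of $X$ by $\kappa^{ij}$.

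### 3.1. Bending flows on a Grassmannian

We first study the model for the slow motion. Let
$$\mathcal O=\{S=S^*:\ S^2=1,\ \operatorname{tr}S=0\}.$$
Its tangent space $T_S=\{V=V^*:SV=-VS\}$ has real dimension $n^2/2$. It carries the complex structure $V\mapsto iSV$ and the Hermitian product $\langle V,V'\rangle=\operatorname{tr}((1+S)VV')$. The symplectic form is proportional to $\operatorname{tr}(SVV')$.

For $i<j$, let $P$ be the projector on the blocks $i$ and $j$, and put $\mu=PSP$. The equation $dS/d\tau=i[\mu,S]$ preserves $\mu$, so its flow is
$$\psi^{ij}_\tau(S)=e^{i\tau\mu}Se^{-i\tau\mu}.$$
These are matrix versions of the bending flows of [KM].

**Lemma 3.2.** *There are absolute constants $c_0,\tau_0,\rho>0$ with the following property. Let $S\in\mathcal O$ satisfy $\|S^d\|^2\le1/r$. Let $\xi\subset T_S$ be a real subspace of dimension $n^2/4$ on which $|\operatorname{tr}(SVV')|\le\rho|V||V'|$. Then, for some $i<j$ and $0<|\tau|\le\tau_0$, every linear map from $\xi$ to Hermitian matrices that is within $\rho$ of $d\psi^{ij}_\tau|_\xi$ multiplies volume by at least $e^{c_0k^2}$.*

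*Proof.* Suppose first that $\xi$ is Lagrangian. An orthonormal basis $(V_a)$ of $\xi$ is then a unitary basis of $T_S$.

For each pair $i<j$, let $\mu_1,\dots,\mu_{2k}$ be the eigenvalues of $\mu$ on the image of $P$, and put
$$E=\sum_a|PV_aP|^2,\qquad\Delta=\sum_{a<b}|\mu_a-\mu_b|\le(2k)^{3/2}|\mu|.$$
Summing over the pairs, we have $\sum E\ge n^2/4$ and $\sum|\mu|^2=n+(r-2)|S^d|^2\le2n$. By Cauchy–Schwarz,
$$\sum\Delta\le2\sqrt2\,r^{3/2}k^2=n^2/4 .$$
There are fewer than $r^2/2$ pairs, so we can fix one with
$$2E-\Delta\ge k^2/2.\tag{3.2}$$

Up to conjugation by $e^{i\tau\mu}$, the differential of $\psi_\tau$ is $V\mapsto V+[Z_\tau V,S]$, where
$$Z_\tau V=i\int_0^\tau e^{-iu\mu}PVP\,e^{iu\mu}\,du .$$
The volume spanned by a set of vectors is at least the modulus of their complex determinant. Hence the Jacobian of $d\psi_\tau|_\xi$ is at least $|D(\tau)|$, where
$$D(\tau)=\det\big\langle V_a+[Z_\tau V_a,S],V_b\big\rangle=\det\Big(\delta_{ab}+2\operatorname{tr}\big((Z_\tau V_a)(S-1)V_b\big)\Big).$$

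The last expression is entire in $\tau$. The matrix added to the identity factors through the space of $2k\times2k$ matrices, so it has rank at most $4k^2$. We use three properties of $D$.

1. For real $\tau$, we have $\log|D(\tau)|\le4k^2\log(1+C|\tau|)$.
2. Since $SV_a$ is skew-Hermitian, $\operatorname{Im}D'(0)=-2E$. Thus $\log|D(iy)|=2Ey+O(k^2y^2)$ for small $y>0$.
3. In an eigenbasis of $\mu$, the map $Z_\tau$ multiplies matrix entries by $i\int_0^\tau e^{-iu(\mu_a-\mu_b)}du$. By Cauchy–Binet, $D$ has degree at most one in each of these multipliers. So $e^{i\Delta\tau}D(\tau)$ has polynomial growth in the upper half-plane.

The Poisson inequality for the last function, together with (3.2), gives
$$\frac1\pi\int_{\mathbb R}\frac{y\,\log|D(\tau)|}{\tau^2+y^2}\,d\tau\ \ge\ \log|D(iy)|-\Delta y\ \ge\ \frac{yk^2}4$$
for a small absolute $y>0$. By property 1, the range $|\tau|>\tau_0$ contributes at most $yk^2/8$ if $\tau_0$ is a large absolute constant. Hence $\log|D(\tau)|\ge yk^2/8$ for some $|\tau|\le\tau_0$.

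In general, an orthonormal basis of $\xi$ has Hermitian Gram matrix within $\rho$ of the identity. Polar decomposition gives an isometry of $\xi$ onto a Lagrangian subspace that is within $O(\rho)$ of the inclusion. For $|\tau|\le\tau_0$, the maps $d\psi_\tau$ and their inverses are bounded by an absolute constant. So this isometry and the perturbation in the statement change the logarithm of the Jacobian by $O(\rho)n^2$. Take $c_0=y/16$ and $\rho$ small. ∎

### 3.2. Abelian monodromy data

Consider the operator
$$(\mathcal La)_t=p_ta_t+a_{t-1}-a_{t+1}$$
on a finite or infinite interval of integers, with zero boundary values. Its symmetric part is at least $1$. Conjugation by $e^{\pm t/3}$ changes it by an operator of norm at most $2\sinh\frac13<\frac34$. Hence
$$|(\mathcal L^{-1})_{tt'}|\le4e^{-|t-t'|/3}.\tag{3.3}$$
In particular, $\mathcal L^{-1}$ is bounded by an absolute constant in any weighted supremum norm whose weights change by a factor of at most $e^{1/5}$ per step.

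The block-scalar solutions of (3.1) are $e^{i\theta_t}$, where $\theta_t\in(\mathbb R/2\pi\mathbb Z)^r$ and
$$\theta_{t+1}=\theta_{t-1}+p_t\theta_t.\tag{3.4}$$
Put $\theta^{ij}_t=\theta^i_t-\theta^j_t$, $\kappa^{ii}_t=0$, and for $i\ne j$
$$\kappa^{ij}_t=\frac{(-1)^t}{(e^{i\theta_t^{ij}}-1)(e^{i\theta_{t+1}^{ij}}-1)} .$$
These numbers will be the coefficients of the slow motion. A *type* is a triple $(i,j,\pm)$ with $i<j$. Let $e_{ij}$ be the $r\times r$ matrix with ones at $(i,j)$ and $(j,i)$ and zeros elsewhere.

**Lemma 3.3.** *For every sufficiently small $\delta>0$ there is an integer $\Lambda$ with the following property. To each sequence of types $\omega=(\omega_1,\omega_2,\dots)$ one can assign a solution of (3.4) with $\theta_0=(0,\dots,0,\pi,\dots,\pi)$, each value occurring $r/2$ times, such that:*

*(i) $\operatorname{dist}(\theta^{ij}_t,2\pi\mathbb Z)\ge\delta/4$ for $t\ge1$ and $i\ne j$;*

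*(ii) if $\omega_q=(i,j,\pm)$, then $\sum_{q\Lambda\le t<(q+1)\Lambda}\kappa_t$ differs entrywise from $\pm Me_{ij}$ by at most $\delta^{-3/2}$, where $M\asymp\delta^{-2}$ is determined by $q$ and $\omega_q$;*

*(iii) if $\omega$ and $\omega'$ agree before the index $q$, then $|\theta_t-\theta_t'|\le Ce^{-(q\Lambda-t)/3}$ for $t\le q\Lambda$.*

*The constants are absolute, and $\Lambda$ depends only on $\delta$.*

*Proof.* We give the torus of solutions of (3.4) its Haar probability, and call $(\theta_t,\theta_{t+1})$ the state at time $t$.

**Step 1: independence.** We claim that trigonometric polynomials of degree at most $R$ in the states at times $t_1<t_2<t_3$ have multiplicative expectations, provided the gaps exceed $C\log R$.

In each of the $r$ coordinates, a character has the form $\nu_{t+1}\theta_t+\nu_t\theta_{t+1}$, where the integers $\nu_t$ satisfy $\nu_{t-1}=\nu_{t+1}+p_t\nu_t$. Take a nonzero sequence of size at most $R$ at time $t_1$. Going forward, it can keep a strict sign for only $O(\log R)$ steps. After that its signs alternate and it grows at least like the Fibonacci numbers. At time $t_2$ its two entries therefore have opposite signs and exceed $R$ in modulus.

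Going backward from $t_3$ we get, in the same way, two entries of equal sign exceeding $R$. So three such characters multiply to $1$ only if all are trivial, and the claim follows.

Fejér means of degree $R$ approximate the indicator of a box within $O(R^{-1}\log R)$ in $L^1$. Take $R$ to be a large power of $1/\delta$, and $\Lambda=2\lceil C\log(1/\delta)\rceil$ with $C$ large. Consider three events given by boxes with sides at least $\delta^3$, at times at least $\Lambda/3$ apart. Their joint probability is at least half the product of their probabilities.

**Step 2: a close passage.** Fix $T=q\Lambda$, a pair $i<j$, and $t_*\in\{T+\Lambda/2,\,T+\Lambda/2+1\}$. Condition on the event
$$\theta^{ij}_{t_*}=y\in[2\delta,3\delta],\qquad\theta^{ij}_{t_*+1}=y'\in[\delta/2,\delta].$$
Let $y_t=a_ty+b_ty'$ be the real solution of (3.4) with these values, and put $N_t=\max(|a_t|,|b_t|)$.

For $t>t_*$ we have $b_t\ge a_t\ge0$. For $t\le t_*$ we have $|a_t|\ge|b_t|$ and $a_tb_t\le0$, and the signs of $y_t$ alternate. So $N_t$ is nondecreasing away from $t_*$, and
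$$\delta N_t/2\le|y_t|\le4\delta N_t .$$
Let $I$ be the interval of times at which $\delta N_t\le1/4$.

Call a solution *good* if $\operatorname{dist}(\theta_t^{i'j'},2\pi\mathbb Z)\ge\delta^{1/4}$ for all pairs and all $T\le t\le T+\Lambda+1$, except for the pair $(i,j)$ at times in $I$. For the other pairs, $\theta_t^{i'j'}$ is conditionally uniform. For $t\notin I$, varying one of $y,y'$ moves $y_t$ uniformly over an interval of length at least $1/8$. So a solution fails to be good with conditional probability $O(\Lambda\delta^{1/4})$.

For a good solution put $c_t=\cot(y_t/2)$. Then
$$4\kappa^{ij}_t=(-1)^t\big(1-c_tc_{t+1}+i(c_t+c_{t+1})\big).$$
Consider the sum of $(-1)^tc_tc_{t+1}$ over those $T\le t<T+\Lambda$ with $t,t+1\in I$. The terms with $t\ge t_*$, and the terms with $t<t_*$ read backward, form two alternating series with decreasing moduli. Both begin with the sign $(-1)^{t_*}$ and are $O(\delta^{-2})$. The first has modulus at least $c\delta^{-2}$, because $y_{t_*+2}\ge\frac76y$.

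All other contributions to $\sum\kappa_t$ add up to $O(\Lambda\delta^{-5/4})$. This gives the estimate in (ii) for a good solution, and the parity of $t_*$ selects the sign.

**Step 3: concatenation.** Divide the states into equal cubes of side between $\delta^3$ and $2\delta^3$. Call a pair of cubes at times $T$ and $T+\Lambda$ *linked* if, for every type, a good solution of that type passes through both. By Steps 1 and 2, the proportion of unlinked pairs is $O(\Lambda\delta^{1/4})<1/9$. Hence more than $2/3$ of the cubes at time $T$ are linked to more than $2/3$ of those at time $T+\Lambda$. Call these cubes *safe*.

For the initial segment, condition on $\theta_0$ being within $\delta^3$ of its prescribed value. Each $\theta_t$ with $t\ge1$ is conditionally uniform. So most cubes at time $\Lambda$ are reached by such a solution whose coordinates are $\delta^{1/4}$-separated for $1\le t\le\Lambda+1$.

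Starting from a safe cube among these, choose a chain of safe cubes, each linked to the next. Fix one good segment for each link and each type. Given $\omega$, use the initial segment for $0<t\le\Lambda$ and the segment of type $\omega_q$ for $q\Lambda<t\le(q+1)\Lambda$.

The resulting sequence satisfies (3.4) with errors $O(\delta^3)$ at the junctions. Subtract $\mathcal L^{-1}$ of the error sequence. This gives an exact solution within $O(\delta^3)$, and changes each $\kappa_t$ by $O(1)$. Statements (i) and (ii) follow, and (iii) follows from (3.3). ∎

### 3.3. Nearly abelian monodromy data

From now on $C$ may depend on $\delta$, but not on $k$, $(p_t)$ or $\omega$. The number $\varepsilon>0$ is small in terms of $\delta$.

Fix $\omega$ and its solution $\theta_t$. We look for solutions of (3.1) of the form
$$A_t=g_tx_tg_t^{-1},\qquad x_t=e^{i\theta_t}e^{\varepsilon\alpha_t},\qquad g_0=1,\quad g_{t+1}=g_te^{R_t},$$
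with $\alpha_t\in\mathfrak k$ and $R_t$ skew-Hermitian and block off-diagonal. In the frame $g_t$, the matrices $A_{t-1}$ and $A_{t+1}$ are
$$X_t=e^{-R_{t-1}}x_{t-1}e^{R_{t-1}},\qquad Z_t=e^{R_t}x_{t+1}e^{-R_t}.$$
The commutator will be recorded by a point $S_t\in\mathcal O$. Its initial value lies in the manifold
$$\mathcal U=\left\{\begin{pmatrix}0&u\\u^*&0\end{pmatrix}:u\in U(n/2)\right\},\qquad\dim\mathcal U=n^2/4 .$$

For $t\ge1$, define $R_t$ as a function of $(S_t,\alpha_t,\alpha_{t+1})$ by
$$\big(\log\mathrm{com}(x_t,Z_t)\big)^o=(-1)^ti\varepsilon S_t^o.\tag{3.5}$$
Define $R_0$ as a function of $(S_0,\alpha_1)$ by the condition $Z_0\in e^{-i\varepsilon S_0/2}K$. In both cases the linear part of the equation multiplies the blocks of $R_t$ by numbers bounded away from zero, by Lemma 3.3(i).

We need estimates that are uniform in $k$. By the method of majorants, each block of $R_t$, and of every expression below, is a noncommutative power series in the blocks of $\varepsilon S$ and $\varepsilon\alpha$. Its coefficients do not depend on $k$. The series and its $\theta$-derivatives converge absolutely on a ball whose radius depends only on $\delta$.

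Suppose such a series has no terms of degree less than $j$. Since $|XYZ|\le\|X\|\,|Y|\,\|Z\|$, the following bounds hold on $\|S\|,\|\alpha\|\le1$.

- Its value is bounded by $C\varepsilon^j$ in operator norm.
- Its differential is bounded by $C\varepsilon^j$ as a map of Hilbert–Schmidt spaces.
- Both are $C\varepsilon^j$-Lipschitz in $\theta$, and in $(S,\alpha)$ for the operator norm.

We write $O(\varepsilon^j)$ for a function satisfying these bounds. Linearising (3.5) gives $R_t=-i\varepsilon\,\kappa_t\circ S_t+O(\varepsilon^2)$ for $t\ge1$. Also $R_0=O(\varepsilon)$.

Fix a *horizon* $m\ge2$. We impose the equations
$$S_{t+1}=e^{-R_t}S_te^{R_t}\quad(0\le t<m),\qquad p_t\varepsilon\alpha_t=\big(\log(e^{-ip_t\theta_t}X_t^{-1}Z_t)\big)^d\quad(0<t<m),\tag{3.6}$$
with $\alpha_0=0$ and $\alpha_m=b$. By (3.4), the right side of the second equation does not involve $p_t$. The equations read $S_1=S_0+O(\varepsilon)$ and, for $t\ge1$,
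$$S_{t+1}=S_t+i\varepsilon[\kappa_t\circ S_t,S_t]+O(\varepsilon^2),\qquad(\mathcal L\alpha)_t=O(\varepsilon).\tag{3.7}$$
The first error depends on $S_t,\alpha_t,\alpha_{t+1}$. The second depends also on $S_{t-1},\alpha_{t-1}$.

**Lemma 3.4.** *For $S_0\in\mathcal U$ and $\|b\|\le1/10$, the system (3.6) has a unique solution with $\|\alpha_t\|\le1$. It depends smoothly and $K$-equivariantly on $(S_0,b)$. The matrices $A_t$ satisfy (3.1), and*
$$\mathrm{com}(x_t,Z_t)=\exp\big((-1)^ti\varepsilon S_t\big)\qquad(0\le t<m).\tag{3.8}$$

*Proof.* Given $\alpha$, the first equation determines $S_t\in\mathcal O$. Insert these into the error term of the second equation and invert $\mathcal L$, with the given boundary values, to get a new $\alpha$. By (3.3), this map sends the ball $\|\alpha_t\|\le1$ into its interior.

Use the norm $\max_te^{(m-t)/10}\|\cdot\|$. Summing the first equation shows that $S$ is a $C\varepsilon$-Lipschitz function of $\alpha$. So our map is a contraction. This gives existence, uniqueness, smoothness and equivariance.

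The matrix $x_0$ commutes with $K$ and anticommutes with $S_0$. This gives (3.8) for $t=0$. Assume (3.8) at $t-1$. Then $\mathrm{com}(x_t,X_tx_t^{p_t})=\exp((-1)^ti\varepsilon S_t)$. The map
$$Z\mapsto\big(\log\mathrm{com}(x_t,Z)\big)^o+\big(\log(e^{-ip_t\theta_t}X_t^{-1}Z)\big)^d$$
has invertible linear part, so it is injective on the $C\varepsilon$-ball about $e^{i\theta_{t+1}}$. Both $Z_t$ and $X_tx_t^{p_t}$ lie in this ball, since $\|p_t\alpha_t\|\le C$ by (3.6). They have the same image by (3.5) and (3.6). So they are equal, which gives (3.1) and (3.8) at $t$. ∎

Now vary $S_0$ in $\mathcal U$ with $b$ fixed. Write $V_t$ and $\dot\alpha_t$ for the variations of $S_t$ and $\alpha_t$.

**Lemma 3.5.**

*(i) For all $t,t'\le m$, we have $|V_t|\le2e^{|t-t'|/10}|V_{t'}|$ and $|\dot\alpha_t|\le C\varepsilon\,e^{|t-t'|/10}|V_{t'}|$.*

*(ii) Let $m=q\Lambda$. Consider a second solution with the same $S_0$ and $V_0$, any horizon $m'\ge m$, any admissible $b'$, and a sequence $\omega'$ that agrees with $\omega$ before the index $q$. Then $\|S_m-S_m'\|\le C\varepsilon$ and $|V_m-V'_m|\le C\varepsilon|V_m|$.*

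*(iii) For $1\le t\le m$, we have $\|S_t^d\|\le C\varepsilon$ and $|V_t^d|\le C\varepsilon|V_t|$. Any two variations satisfy $|\operatorname{tr}(S_tV_t\tilde V_t)|\le C\varepsilon|V_t||\tilde V_t|$.*

*Proof.* (i) Let $\mathsf a$ and $\mathsf v$ be the maxima of $|\dot\alpha_t|$ and $|V_t|$ with the weights $e^{-|t-t'|/10}$. Linearise (3.7). Summing the first equation from $t'$ in both directions gives $\mathsf v\le|V_{t'}|+C\varepsilon(\mathsf a+\mathsf v)$. The second equation and (3.3) give $\mathsf a\le C\varepsilon(\mathsf a+\mathsf v)$. This proves (i).

(ii) Let $\mathsf a$ and $\mathsf s$ be the maxima over $[0,m]$ of $\|\alpha_t-\alpha'_t\|$ and $\|S_t-S'_t\|$ with the weights $e^{(m-t)/5}$. By (3.7), (3.3) and Lemma 3.3(iii),
$$\mathsf s\le C\varepsilon(1+\mathsf a+\mathsf s),\qquad\mathsf a\le C+C\varepsilon(1+\mathsf a+\mathsf s).$$
So $\mathsf a\le C$ and $\mathsf s\le C\varepsilon$.

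The coefficients of the two linearised systems therefore differ by at most $C\varepsilon e^{-(m-t)/5}$. By (i), the difference of the two variations satisfies the primed linear system with a forcing term of size at most $C\varepsilon e^{-(m-t)/10}|V_m|$. Its only nonzero boundary value is $-\dot\alpha'_m$, of size at most $C\varepsilon|V'_m|$.

Let $\mathsf d$ be the maximum of $|V_t-V_t'|+|\dot\alpha_t-\dot\alpha'_t|$ with the weights $e^{(m-t)/10}$. As before, $\mathsf d\le C\varepsilon(\mathsf d+|V_m|+|V_m'|)$, and (ii) follows.

(iii) It suffices to treat $t<m$, since one more step changes $S$ and $V$ by a relative amount $C\varepsilon$. The block-diagonal part of $\log\mathrm{com}(x_t,Z_t)$ is $O(\varepsilon^2)$. So the first two estimates follow from (3.8) and (i).

For the third we use the two-form of Alekseev, Malkin and Meinrenken [AMM] on pairs $(X,Y)$ of unitary matrices:
$$\Omega=(X|Y)+(X^{-1}|Y^{-1})+(XY|X^{-1}Y^{-1}),\qquad(f|g)=\tfrac12\operatorname{tr}(f^{-1}df\wedge dg\,g^{-1}).$$
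It is invariant under conjugation. If $\eta^\#$ is an infinitesimal conjugation and $G=\mathrm{com}(X,Y)$, the moment map identity of [AMM] is
$$\iota_{\eta^\#}\Omega=\pm\tfrac12\operatorname{tr}\big(\eta\,(G^{-1}dG+dG\,G^{-1})\big).\tag{3.9}$$
We have $(f|g)+(fg|h)=(g|h)+(f|gh)$ and $(g^{-1}|f^{-1})=-(f|g)$. It follows that $\Omega$ is invariant under $(X,Y)\mapsto(XY,Y)$ and odd under $X\leftrightarrow Y$. So (3.1) preserves $\Omega$ up to sign.

Conjugate the solution with initial value $S_0$ by $\mathrm{diag}(u^{-1},1)$. The initial pairs become $(x_0,Y_0l)$, where $Y_0$ is constant and $l$ commutes with $x_0$. On this family the commutator is constant and $\Omega$ vanishes. The same is then true at time $t$.

In the moving frame, a tangent vector to the family is $v+\eta^\#$, where $v$ is the variation of $(x_t,Z_t)$. By (i), $|v|\le C\varepsilon|V_t|$. Constancy of the commutator gives $V_t=[S_t,\eta]$. By (3.9) it also makes $v+\eta^\#$ orthogonal for $\Omega$ to all infinitesimal conjugations. Hence $\Omega(v,\tilde v)=\Omega(\eta^\#,\tilde\eta^\#)$.

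The part of $\eta$ that anticommutes with $S_t$ is $S_tV_t/2$. Substituting (3.8) in (3.9), we get
$$\tfrac14\sin(2\varepsilon)\,|\operatorname{tr}(S_tV_t\tilde V_t)|=|\Omega(v,\tilde v)|\le C\varepsilon^2|V_t||\tilde V_t| .\qquad∎$$

### 3.4. Volume growth

*Proof of Theorem 3.1.* We extend any finite word of types to a sequence by repeating one fixed type.

**Step 1: one expansion.** Fix $S_0$. Suppose that $\omega_1,\dots,\omega_{q-1}$ have been chosen, and take the solution with horizon $m=q\Lambda$ and $b=0$. Let $\xi$ be the image of $T_{S_0}\mathcal U$ under $V_0\mapsto V_m$. By Lemma 3.5(i) and (iii), the pair $(S_m,\xi)$ satisfies the hypotheses of Lemma 3.2. That lemma supplies $i$, $j$ and $\tau$.

Append the type $(i,j,\operatorname{sign}\tau)$ until the sum of the corresponding numbers $\varepsilon M$ first reaches $|\tau|$. This gives a horizon $m'\le m+T_*$, where $T_*$ depends only on $\delta$ and $\varepsilon$.

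Consider the new solution over one appended block of $\Lambda$ steps. By (3.7), Lemma 3.3(ii) and Lemma 3.5(iii), it changes by
$$S\mapsto S\pm\varepsilon M\,i[\mu,S]+\text{error},\qquad\|\text{error}\|\le\varepsilon M\,(C_0\delta^{1/2}+C\varepsilon),$$
where $C_0$ is absolute. By Lemma 3.5(i) and (iii), its variation satisfies the linearised relation, with error at most $\varepsilon M(C_0\delta^{1/2}+C\varepsilon)|V|$.

This is a perturbed Euler scheme for $\psi^{ij}$ and its differential, over a total time of at most $\tau_0+C\varepsilon$. By Lemma 3.5(ii), its starting point is within a relative error $C\varepsilon$ of the old $(S_m,V_m)$. By Gronwall's inequality, the map from the old $V_m$ to the new $V_{m'}$ is within $C_1\delta^{1/2}+C\varepsilon$ of $d\psi_\tau^{ij}|_\xi$, with $C_1$ absolute.

We now fix $\delta$, and then $\varepsilon$, so that this error is less than $\rho$. All constants become absolute. By Lemma 3.2, the Jacobian of $V_0\mapsto V_m$ is multiplied by at least $e^{c_0k^2}$ when we pass from $m$ to $m'$.

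**Step 2: iteration.** Below, $c_k$ and $C_k$ denote positive constants that may depend on $k$ but not on time. Start from $m=\Lambda$ and repeat Step 1. For each $S_0$ and each large $T$, we get a word and a horizon $m\in[T,T+T_*]$ with
$$\operatorname{Jac}(V_0\mapsto V_m)\ge c_k\,e^{c_0k^2T/T_*}.\tag{3.10}$$
By Lemma 3.5(ii), this holds for all $\|b\|\le1/10$ after decreasing $c_k$.

A generic point of $\mathcal U$ has scalar stabiliser in $K$. Indeed, if all blocks $u_{ab}$ of $u$ are invertible, a stabilising element is determined by its first block. That block commutes with $u_{11}u_{11}^*$ and $u_{12}u_{12}^*$, which generically generate the algebra of $k\times k$ matrices.

Let $\mathcal U'$ be a small closed disc through such a point, complementary to the $K$-orbits. There are at most $Cr^{2T}$ possible words. So a single word, with its horizon $m$, satisfies (3.10) on a subset $\mathcal E\subset\mathcal U'$ of measure at least $c_kr^{-2T}$.

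**Step 3: return to the matrices.** For this word consider the equivariant maps
$$\Phi(S_0,b)=(A_{m-1},A_m),\qquad\Pi(S_0,b)=(S_m,b).$$
The map $\Phi$ is injective. Its value determines all the $A_t$, hence $S_0$ by (3.8), and then successively $(R_t,x_{t+1})$ by uniqueness of the local block diagonalisation.

The differential $d\Pi$ is block triangular, so its Jacobian is at least the left side of (3.10). We compare it with $d\Phi$.

For a tangent vector $v$, put $\eta=g_m^{-1}dg_m(v)$. The off-diagonal and diagonal parts of $g_m^{-1}dA_m(v)g_m$ bound $|\eta^o|$ and $|db(v)+[\eta^d,b]|$ by $C|d\Phi(v)|$. The variation of the commutator bounds $|dS_m(v)+[\eta,S_m]|$ in the same way. Hence $d\Pi(v)$ is within $C|d\Phi(v)|$ of the tangent space to the $K$-orbit of $(S_m,b)$.

Split the tangent space at $(S_0,b)$ into the orbit directions and $T\mathcal U'\oplus\mathfrak k$. The stabiliser of $S_0$ is scalar, so the angle between these summands is at least $c_k$. By equivariance, $d\Pi$ maps the first summand onto the orbit directions at $(S_m,b)$, with norm at most $C_k$. Therefore
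$$\operatorname{Jac}d\Pi\le C_k\operatorname{Jac}\big(d\Phi|_{T\mathcal U'\oplus\mathfrak k}\big).$$

All our initial pairs lie in the fixed compact submanifold
$$\mathcal W=\{(x_0,\,e^{-i\varepsilon S_0/2}\,l):S_0\in\mathcal U',\ l\in K\}.$$
Integrate over $\mathcal E\times\{\|b\|\le1/10\}$. The image of $\mathcal W$ after $m-1$ steps of (3.1) has volume at least $c_kr^{-2T}e^{c_0k^2T/T_*}$. Completing the last period changes this volume by a factor bounded independently of $T$. Yomdin's theorem now gives
$$h_{rk}(\varphi_p)\ge\ell\,\big(c_0k^2/T_*-2\log r\big).\qquad∎$$

## 4. Monodromy data of punctured spheres

### 4.1. The case of four poles

Modulo the centre, which acts by inner automorphisms, a pseudo-Anosov $\beta\in B_3$ is conjugate to
$$\sigma_1^{p_1}\sigma_2^{-p_2}\cdots\sigma_1^{p_{\ell-1}}\sigma_2^{-p_\ell},\qquad p_t\ge1 .$$
It acts on the quotient $\Gamma_3=\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ of $F_3$. The even words form a subgroup $F_2$ of index two in $\Gamma_3$. The braid acts on this subgroup through the standard homomorphism $B_3\to SL_2(\mathbb Z)\subset\mathrm{Out}(F_2)$, and its outer class there is conjugate to that of $\varphi_p$. By Lemma 2.3 and Theorem 3.1, we obtain:

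**Lemma 4.1.** *A pseudo-Anosov 3-braid is extensive, and so is the automorphism that it induces on $\Gamma_3$. Moreover, $h_k(\beta)\ge h_{\lfloor k/2\rfloor}(\varphi_p)$.*

*Proof of Theorem 2.2(c).* The dilatation $\lambda$ is the spectral radius of $\prod_t\left(\begin{smallmatrix}0&1\\1&p_t\end{smallmatrix}\right)$. So
$$\log\lambda\ge\sum_t\log p_t,\qquad\log\lambda\ge\ell\log\tfrac{1+\sqrt5}2 .$$
By Guéritaud and Futer [Gu, App. B], the volume of the punctured torus bundle with this monodromy lies between $v_3\ell$ and $v_8\ell$. Here $v_3$ and $v_8$ are the volumes of the regular ideal tetrahedron and octahedron. The number $\mathrm{vol}(\beta)$ is twice this volume. The upper bound now follows from Lemma 2.4.

Diagonal representations give $h_n(\varphi_p)\ge n\log\lambda$. In particular, Theorem 3.1 also holds for $1\le n<n_0$ with a smaller absolute constant. The lower bound follows from Lemma 4.1. ∎

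### 4.2. The twice-punctured torus

Let $\Sigma$ be a punctured surface of negative Euler characteristic, and let $x\in\Sigma$. A pure mapping class of $\Sigma\setminus x$ is determined by the automorphism that it induces on $\pi_1(\Sigma,x)$. Inner automorphisms correspond to pushing $x$ along loops. By Kra's theorem [Kr], pushing a point along a nontrivial nonperipheral loop of a thrice-punctured sphere is pseudo-Anosov.

**Lemma 4.2.** *Let $\Sigma$ be a once-punctured torus, and let $c,\zeta$ be a basis of $\pi_1(\Sigma,x)$. Define $\vartheta(c)=c$ and $\vartheta(\zeta)=c^{-W}\zeta$, where $W$ is a nonzero multiple of $4$. Then the mapping class $f$ of $\Sigma\setminus x$ that induces $\mathrm{Ad}_\zeta\circ\vartheta$ is extensive.*

*Proof.* Identify the torus with $\mathbb R^2/\mathbb Z^2$, with the puncture at $0$ and $x=(\frac12,0)$. Take $c$ horizontal and $\zeta$ vertical. Then $\vartheta$ is induced by the shear $(u,v)\mapsto(u-Wv,v)$. The class $f^2$ is the square of this shear composed with the push along $\zeta\cdot\vartheta(\zeta)$.

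Translate the torus so that the two marked points stay at opposite positions $\pm w$. The point $w$ runs straight from $(\frac14,0)$ to $(\frac14,\frac12)$, and then straight to $(\frac14-\frac W2,1)$. So $f^2$ descends to the quotient by $\pm1$. This quotient is a sphere with four cone points of order two and one puncture. Its orbifold group contains $\pi_1(\Sigma\setminus x)$ with index two.

Forget the cone point $(\frac12,\frac12)$. The orbifold group becomes $\Gamma_3$. The shear becomes isotopically trivial, since it is the identity on the segment $v=0$, whose complement is a disc with one cone point.

The loop described by $w$ is homologous to a vertical circle plus $\pm W/2$ horizontal circles. These circles now surround the single cone points $(\frac12,0)$ and $(0,\frac12)$, respectively. Since $|W/2|\ge2$, the loop is not peripheral. So the push is pseudo-Anosov, and Lemmas 4.1 and 2.3 apply. ∎

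### 4.3. Arbitrary braids

Now let $\Sigma$ be a sphere with at least three punctures, and put $\pi=\pi_1(\Sigma,x)$. Let $f$ be a pure mapping class of $\Sigma\setminus x$, inducing $F\in\mathrm{Aut}(\pi)$.

For a finitely generated nonabelian subgroup $H\subset\pi$, let $(\Sigma_H,\tilde x)$ be the corresponding cover. We regard its ends as punctures. If $F(H)=H$, then $f$ lifts to a mapping class $f_H$ of $\Sigma_H\setminus\tilde x$.

**Lemma 4.3.** *If $f_H$ is extensive, so is $f$.*

*Proof.* We use M. Hall's completion of covering graphs [Ha] and keep track of the genus. Retract $\Sigma$ to a planar rose in which each petal surrounds one puncture. Take a finite connected subgraph of the covering graph that contains $\tilde x$ and carries $H$.

For each petal, close every maximal path over it that is not a cycle by adding one edge. Paths of length zero are included. The two ends of a petal are adjacent in the cyclic order, so the new edge runs parallel to the path along one boundary component of the ribbon graph. Hence the genus does not change.

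We obtain a finite cover $\Sigma'$ containing a compact core of $\Sigma_H$, whose complement is a union of punctured discs. A power of $f$ lifts to $\Sigma'$ and fixes all punctures and all preimages of $x$.

Fill in the preimages of $x$ other than $\tilde x$, and all but one puncture in each disc. The result is homeomorphic to $\Sigma_H\setminus\tilde x$. The induced class is a power of $f_H$, since both induce the same automorphism of $H$. Now apply Lemma 2.3. ∎

*Proof of Theorem 2.2(b).* The upper bound is Lemma 2.4. We show, by induction on the number of punctures, that a class $f$ of a punctured sphere with a pseudo-Anosov component is extensive. We may pass to powers, so we assume that $f$ is pure.

Fill in one puncture $x$ to obtain $\Sigma$. If the induced class has a pseudo-Anosov component, we conclude by induction and Lemma 2.3(i). Otherwise, after taking a power, the induced class is a multitwist $T$ with nonzero exponents along a possibly empty multicurve.

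Give $\Sigma$ a hyperbolic metric and cut it into pieces along this geodesic multicurve. Regard $F$ as a lift of $T$ to the universal cover. It acts without inversions on the tree dual to the lifted multicurve. For a vertex $v$, let $t_v$ be the lift of $T$ that is the identity on the corresponding piece, away from the twisting annuli.

**Case 1: $F$ fixes a vertex $v$.** After conjugating $f$, we may assume that $x$ lies in the corresponding piece $\Sigma_0$ and that $F=\gamma\,t_v$ with $\gamma\in\pi_1(\Sigma_0)$. If $\gamma$ were trivial or a power of a simple curve, $f$ would be a multitwist. So $\gamma$ is a power of a nonsimple closed geodesic $\gamma_0$.

Put $x$ at a transverse self-intersection of $\gamma_0$, and split $\gamma_0=\gamma_1\gamma_2$ there. The elements $\gamma_1\gamma_2$ and $\gamma_2\gamma_1$ have crossing axes. So $H=\langle\gamma_1,\gamma_2\rangle$ is free on these generators, and $\gamma_0$ is still nonsimple on $\Sigma_H$.

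On a once-punctured torus every member of a basis is simple. Hence $\Sigma_H$ is a thrice-punctured sphere, and $\gamma$ is nonperipheral in it. The automorphism $F$ acts on $H$ as conjugation by $\gamma$. So $f_H$ is pseudo-Anosov, and Lemmas 4.1 and 4.3 apply.

**Case 2: $F$ translates along an axis.** Let $e_j$ be the consecutive edges of the axis, with $Fe_j=e_{j+l}$. Let $t_j$ be the lift attached to the vertex between $e_j$ and $e_{j+1}$. Let $c_j$ be coherently oriented generators of the edge stabilisers in $\pi$. Then
$$t_j=c_j^{w_j}t_{j-1},$$
where the integers $w_j$ are nonzero and $l$-periodic. Both $t_{j-1}$ and $t_j$ commute with $c_j$.

Choose $l$-periodic positive integers $d_j$ with $\sum_{j=1}^lw_j/d_j\ne0$. Let $N$ be twice a common multiple of them. Put
$$b_j=c_j^{d_j},\qquad\zeta=F^Nt_0^{-N}\in\pi,\qquad H=\langle b_0,\dots,b_{Nl},\zeta\rangle .$$
Then $\zeta b_0\zeta^{-1}=b_{Nl}$ and $\zeta t_0\zeta^{-1}=t_{Nl}$.

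We check that $F^N$ preserves $H$. We have $t_j^N=b_j^{w_jN/d_j}t_{j-1}^N$, so $t_j^{\pm N}\in Ht_0^{\pm N}$ for $0\le j\le Nl$. Since $t_j$ commutes with $b_j$, conjugation by $t_0^{\pm N}$ sends each $b_j$ into $H$. Writing $t_{Nl}^N=h\,t_0^N$ with $h\in H$, we also get
$$t_0^N\zeta\,t_0^{-N}=h^{-1}\zeta ,$$
and similarly for $t_0^{-N}$. Thus $t_0^N$ normalises $H$, and so does $F^N=\zeta t_0^N$.

Next we identify $\Sigma_H$. The group $\langle b_j,b_{j+1}\rangle$ is free of rank two. In the corresponding cover of a piece, its generators represent two distinct boundary circles. So that cover has the topology of a pair of pants.

Glue these covers, for $0\le j<Nl$, in a cycle along the circles, closing the cycle by $\zeta$. The result has geodesic boundary and maps to $\Sigma$ by a local isometry. Its fundamental group therefore injects, with image $H$. So $\Sigma_H$ is a torus with $Nl$ ends.

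Fill in all the ends except the one with $j=0$. Then $b_1,\dots,b_{Nl}$ become a single element $c$, the pair $c,\zeta$ becomes a basis, and $h$ becomes $c^W$ with
$$W=N^2\sum_{j=1}^lw_j/d_j\in4\mathbb Z\setminus\{0\}.$$
The automorphism induced by $F^N$ is the one in Lemma 4.2. Lemmas 2.3 and 4.3 complete the proof. ∎

## 5. Complex monodromy data and higher genus

Theorem 2.2 applies to Schlesinger systems with traceless residues and fixed exponents. For a pure braid, $U(1)^s\times SU(k)^s\to U(k)^s$ is a finite equivariant cover with trivial action on the first factor. So $h_k(\beta)$ is also the entropy on $SU(k)^s$. The conjugacy classes of the $M_j$ and of their product are invariant. By Bowen's inequality, $h_k(\beta)$ is the supremum of the entropies on the character varieties with these classes fixed.

The theorem also gives information on complex data. By Dinh and Sibony [DS], the entropy of a rational map is at most the logarithm of its largest dynamical degree. Hence, if $\beta$ has a pseudo-Anosov component, its largest dynamical degree on $SL_k(\mathbb C)^s$ is at least $e^{c(\beta)k^2}$ for large $k$.

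**Remark 5.1.** We have not shown that $h_k(\beta)/k^2$ converges, and our constants are far from optimal. The orbits we construct stay close to very special data, so the argument says nothing about the entropy of Haar measure. The comparison with volume is proved only for three strands and for the once-punctured torus. The reduction of Sec. 4.3 requires genus zero.

We expect the comparison to hold in general.

**Conjecture.** *For pseudo-Anosov classes $f$ of a fixed punctured surface and all sufficiently large $k$,*
$$h_k(f)\asymp k^2\,\mathrm{vol}(f)+k\log\lambda(f),$$
*with constants depending only on the surface.*
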